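\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Sp}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathfrak M}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{On regularity of functions of Gibbs random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Factors of Gibbs measures, hidden phase transitions, renormalization}
\subjclass[2020]{82B20, 82B28, 60G60, 37D35}

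\begin{document}

\begin{abstract}
A single-site function of a Gibbs field on $\Z^d$ is again Gibbs if none of the systems obtained by fixing its values has a phase transition. The hypothesis of van Enter, Fern\'andez and Sokal is that these hidden phase transitions account exactly for the loss of the Gibbs property. We prove it for a generic translation invariant specification, in every dimension and in pointwise form: the bad configurations are precisely those with a hidden phase transition. In spaces of interactions with any prescribed decay we show that, generically, a continuous measure disintegration is necessary as well as sufficient, and every hidden phase transition of positive density destroys the Gibbs property. For $d\ge3$ the Gibbs property is lost on an open and dense set of specifications.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{X_i\}_{i\in\Z^d}$ be a Gibbs random field with values in a finite set $\A$, and let $\pi$ map $\A$ onto a smaller set $\B$. An observer who cannot tell apart letters with the same image sees the field
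\[
Y_i=\pi(X_i),\qquad i\in\Z^d .
\]
For $d=1$ such fields include the functions of Markov chains with positive transition matrices. In higher dimensions they are known as hidden Markov fields, fuzzy Gibbs fields, or renormalized fields. The basic question is whether $\{Y_i\}$ is \emph{regular}, that is, whether it is again a Gibbs field. Griffiths and Pearce \cite{GP}, Israel \cite{Is81}, and van Enter, Fern\'andez and Sokal \cite{EFS} found that it need not be, in which case the renormalized Hamiltonian does not exist.

Their explanation involves the fibres of $\pi$. Write $\mu$ and $\nu$ for the laws of $\{X_i\}$ and $\{Y_i\}$. Fixing the observed configuration $y$ confines the hidden spins to the fibre $\Omega_y=\pi^{-1}(y)$, where they form a lattice system of their own. If this system has more than one Gibbs measure, there is a \emph{hidden phase transition} at $y$. Berghout and Verbitskiy \cite{BV,Be} separated the role of the fibres into two implications:
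\[
\text{no hidden phase transition}\ \Longrightarrow\ \mu\text{ has a continuous disintegration}\ \Longrightarrow\ \nu\text{ is Gibbs}.
\]
They expect that little is lost in the second step, and appeal for this to the general hypothesis of \cite{EFS}. We understand by this hypothesis the principle that $\nu$ fails to be Gibbs exactly when there is a hidden phase transition. It is a working principle rather than a formal conjecture, and as a statement about all interactions it is false (Section \ref{sec:exceptional}). As far as we know, the reverse implications have been proved only for particular models or under monotonicity assumptions.

Our main result, Theorem \ref{thm:main}, is that the hypothesis holds generically, and configuration by configuration. Consider all translation invariant, positive, continuous specifications on $\A^{\Z^d}$, with the topology of uniform convergence of the single-site conditional probabilities. \emph{For every specification in a dense $G_\delta$ set, every one of its Gibbs measures, and every $y$, the conditional probabilities of $\nu$ have an essential discontinuity at $y$ if and only if there is a hidden phase transition at $y$.} We prove four further results.
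\begin{itemize}
\item In a Banach space of interactions with any prescribed decay, a continuous disintegration is generically necessary and sufficient for $\nu$ to be Gibbs (Theorem \ref{thm:cmd}).
\item In the same spaces, and for translation invariant $\mu$, generically every hidden phase transition of positive density makes $\nu$ non-Gibbs (Theorem \ref{thm:macro}).
\item Take \emph{any} finite range model and any $y$ in which some word does not occur. There is a hidden phase transition at $y$ if and only if a discontinuity at $y$ can be produced by arbitrarily small perturbations which leave the system on $\Omega_y$ unchanged (Theorem \ref{thm:every}).
\item For $d\ge3$, the measure $\nu$ is non-Gibbs on an open and dense set of specifications. For $d=1$ it is generically Gibbs (Theorem \ref{thm:dense}).
\end{itemize}

A hidden phase transition produces a discontinuity when two things happen: the phases can be told apart by looking at the observed spins, and they can be selected by distant observed spins. We obtain the first property from the fact that a large box carries many more observed words than hidden boundary conditions. The second rests on Lemma \ref{lem:select}, by which any Gibbs state of a finite range system can be imposed, against all boundary conditions at once, by a perturbation that is arbitrarily weak at each site.

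The rest of this section contains the definitions. Section \ref{sec:known} recalls the known results. Section \ref{sec:cmd} reverses the second implication above and Section \ref{sec:fibres} the first. Section \ref{sec:examples} gives exceptional interactions and constructs the open dense set.

\subsection{Notation}
Put $\Omega=\A^{\Z^d}$ and $\Sigma=\B^{\Z^d}$. The shifts are $(T^ix)_j=x_{i+j}$. We write $|i|$ for the maximum norm and $\La_n=\{i:|i|\le n\}$. The restriction of $x$ to $\La$ is $x_\La$, and juxtaposition denotes concatenation. A function is \emph{local} if it depends on finitely many sites. It is \emph{$\eps$-Lipschitz} if a change at one site changes it by at most $\eps$. The Hamming distance is $d_H$. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

\subsection{Single block factor maps}
Throughout, $\pi:\A\to\B$ is onto, $|\A|>|\B|\ge2$, and $\pi$ acts on configurations site by site. A \emph{word} is an element $w\in\B^V$ with $V$ finite, and $[w]$ is its cylinder. We write $\nu=\mu\circ\pi^{-1}$, $\nu(w)=\nu([w])$ and $\mu(\,\cdot\,|w)=\mu(\,\cdot\,|\pi^{-1}[w])$. Words $w_k$ \emph{tend to} $y\in\Sigma$ if, for each $n$, all but finitely many of them extend $y_{\La_n}$.

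\begin{remark}\label{rem:block}
Decimation, majority rule and block averaging become single block maps when blocks are regarded as sites. Genericity then refers to specifications invariant under the lattice of blocks. Strictly positive stochastic transformations are included by taking the pair of original and renormalized spins as the hidden variable, and genericity then refers to the joint specification.
\end{remark}

\subsection{Gibbs measures}
We describe specifications by their cocycles, as in \cite{BGMMT}. A \emph{cocycle} is a real function $U(x,x')$, defined for $x,x'\in\Omega$ which differ at finitely many sites, such that
\[
U(x,x')+U(x',x'')=U(x,x''),\qquad U(T^ix,T^ix')=U(x,x'),
\]
and $x\mapsto U(x,ax_{\La^c})$ is continuous for all finite $\La$ and $a\in\A^\La$. A probability measure $\mu$ is \emph{Gibbs} for $U$, written $\mu\in\G(U)$, if the conditional probability of $a\in\A^\La$ given $x_{\La^c}$ is always proportional to $e^{U(x,ax_{\La^c})}$. This identifies cocycles with translation invariant, positive, continuous specifications. They form a Banach space $\Sp$ with norm
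\[
\|U\|=\sup\{|U(x,x')|:\ x,x'\text{ differ only at the origin}\}.
\]
Clearly $|U(x,x')|\le\|U\|\,d_H(x,x')$.

Let $\omega(k)$ be the supremum of $|U(x,ax_{\{0\}^c})-U(x',ax'_{\{0\}^c})|$ over $a\in\A$ and $x,x'$ which agree on $\La_k$. Then $\omega(k)\downarrow0$. Changing one site at a time gives, for $a,a'\in\A^{\La_n}$ and $x,x'\in\Omega$,
\begin{equation}\label{eq:bn}
\bigl|U(ax_{\La_n^c},a'x_{\La_n^c})-U(ax'_{\La_n^c},a'x'_{\La_n^c})\bigr|\le b_n:=\sum_{i\in\La_n}\omega(n-|i|)=o(|\La_n|).
\end{equation}

A local function $f$ defines the \emph{finite range} cocycle $U_f(x,x')=\sum_i[f(T^ix')-f(T^ix)]$. It has \emph{range} $R\ge1$ if $f$ depends on a set of diameter at most $R$. Finite range cocycles are dense in $\Sp$ (cf.\ \cite{Su,BGMMT}). Indeed, fix a constant configuration $\mathbf o$ and put $f_n(x)=|\La_n|^{-1}U(\mathbf o,x_{\La_n}\mathbf o_{\La_n^c})$. Then $\|U-U_{f_n}\|\le b_n/|\La_n|$.

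\begin{definition}
A linear subspace $\X\subset\Sp$ with a complete norm is \emph{admissible} if the inclusion into $\Sp$ is continuous and $\X$ contains the finite range cocycles as a dense subspace.
\end{definition}

The space $\Sp$ is admissible. For other examples, take any translation invariant weight $\varkappa(\La)\ge1$ and the translation invariant interactions $\Phi$ with
\begin{equation}\label{eq:weights}
\sum_{\La\ni0}\varkappa(\La)\|\Phi_\La\|_\infty<\infty .
\end{equation}
Their cocycles $\sum_\La[\Phi_\La(x)-\Phi_\La(x')]$ form an admissible space under the quotient norm. The quotient map is continuous and open, so a property of generic cocycles in this space is a property of generic interactions.

\begin{definition}
Let $\mu\in\G(U)$. A configuration $y\in\Sigma$ is \emph{good} if, for every word $v\in\B^\Delta$, the conditional probability $\nu(v|w_{V\setminus\Delta})$ has a limit as $w\in\B^V$ tends to $y$. Otherwise $y$ is \emph{bad}.
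\end{definition}

We call $\nu$ \emph{Gibbs} if its finite volume conditional probabilities have positive continuous versions. By Kozlov's theorem \cite{Ko}, this means that $\nu$ is Gibbs for an absolutely summable interaction, not necessarily translation invariant. Here positivity is automatic, and $\nu$ is Gibbs if and only if every $y$ is good. In one direction, $\nu(v|w_{V\setminus\Delta})$ is an average of the continuous version over a cylinder. In the other, the limit is continuous in $y$, and it is a version by martingale convergence.

\section{Properties of factors of Gibbs measures}\label{sec:known}

\subsection{Gibbs measures on fibres}
For a finite set $\La$, a word $v\in\B^\La$ and $x\in\Omega$ with $y=\pi x$, put
\begin{gather*}
Z_\La(v|x)=\sum_{a\in\pi^{-1}v}e^{U(x,ax_{\La^c})},\qquad
r_v(x)=\frac{Z_\La(v|x)}{Z_\La(y_\La|x)},\\
K_\La f(x)=\frac1{Z_\La(y_\La|x)}\sum_{a\in\pi^{-1}y_\La}e^{U(x,ax_{\La^c})}f(ax_{\La^c}).
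\end{gather*}
The kernel $K_\La$ resamples the spins in $\La$ without changing their image, and $K_VK_\La=K_V$ for $V\supset\La$. Under every $K_\La$-invariant measure, in particular under $\mu\in\G(U)$, it gives the conditional expectation with respect to $\F_\La=\sigma(\pi x,x_{\La^c})$.

Let $\G_y(U)$ be the set of probability measures on $\Omega_y$ that are invariant under all $K_\La$. It is compact and convex. A \emph{hidden phase transition} at $y$ means that $|\G_y(U)|>1$. For continuous $f$, both $K_\La f(x)$ and $r_v(x)$ are jointly continuous in $(U,x)$. Consequently,
\begin{equation}\label{eq:closed}
\{(U,y,\rho):\rho\in\G_y(U)\}\quad\text{is closed.}
\end{equation}

Let $v\in\B^\Delta$, $w\in\B^V$ and $\Delta\subset V$. Conditioning on the spins outside $\Delta$ gives
\begin{equation}\label{eq:ratio}
\mu(r_v|w)=\frac{\nu(vw_{V\setminus\Delta})}{\nu(w)},\qquad
K_Vr_v(x)=\frac{Z_V(vy_{V\setminus\Delta}|x)}{Z_V(y_V|x)} .
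\end{equation}
We call $\rho,\rho'\in\G_y(U)$ \emph{indistinguishable} if $\rho(r_v)=\rho'(r_v)$ for all words $v$.

\subsection{Sufficient conditions for regularity}
In one dimension, regularity was proved by Harris \cite{Ha} for positive transition matrices and by Yoo \cite{Yo} for fibre mixing codes. On $\Z^d$, Haller and Kennedy \cite{HK} derived it from a uniform strong mixing condition on the fibres. The approach of \cite{BV,Be}, based on Tjur's construction of conditional measures \cite{Tj}, needs only uniqueness. We recall it in the form used below.

Let $\M_y$ be the set of weak limits of $\mu(\,\cdot\,|w_k)$ along words $w_k$ tending to $y$. If $\M_y$ consists of a single measure $\mu_y$, then $y$ is a \emph{Tjur point}. A \emph{continuous disintegration} of $\mu$ is a weakly continuous family of probability measures $\mu_y$ on $\Omega_y$ with $\mu=\int\mu_y\,\nu(dy)$. The averaging and martingale argument used above for $\nu$ shows that it exists if and only if every $y$ is a Tjur point.

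\begin{lemma}\label{lem:basic}
Let $\mu\in\G(U)$ and $y\in\Sigma$. Then $\varnothing\ne\M_y\subset\G_y(U)$, and $y$ is good if and only if all measures in $\M_y$ are indistinguishable. In particular,
\begin{equation}\label{eq:chain}
|\G_y(U)|=1\ \Longrightarrow\ y\text{ is a Tjur point}\ \Longrightarrow\ y\text{ is good}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\pi^{-1}[w]\in\F_\La$, each measure $\mu(\,\cdot\,|w)$ is $K_\La$-invariant. Limit points exist by compactness, inherit this invariance, and are carried by $\Omega_y$. If $w_\Delta=y_\Delta$, then by \eqref{eq:ratio}
\[
\mu(r_v|w)=\frac{\nu(v|w_{V\setminus\Delta})}{\nu(y_\Delta|w_{V\setminus\Delta})},\qquad
\nu(v|w_{V\setminus\Delta})=\frac{\mu(r_v|w)}{\sum_{v'\in\B^\Delta}\mu(r_{v'}|w)} .
\]
Each $r_v$ is bounded away from $0$ and $\infty$. So $y$ is good exactly when every $\mu(r_v|w)$ converges as $w$ tends to $y$.
\end{proof}

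Criteria of this kind for good configurations also appear in the work of K\"ulske \cite{Ku} on disordered systems.

\subsection{Non-regular factor measures}
The method of \cite[Section 4.2]{EFS} starts from a special configuration with a hidden phase transition. One then proves that distant observed spins select the phases, and that the selected phases give different conditional probabilities. These steps have been carried out for several transformations of the Ising model \cite{EFS}, for the fuzzy Potts model \cite{MV,Hg}, and for time evolved measures \cite{EFHR}. Fern\'andez and Pfister \cite{FP} treated projections of monotone specifications. The proofs rely on correlation inequalities or on low temperature expansions, neither of which is available for a general specification. Israel \cite{Is04} showed that non-Gibbs measures are generic among translation invariant measures. That result does not say how often a factor of a Gibbs measure is non-Gibbs.

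\section{Continuous measure disintegrations}\label{sec:cmd}

We first reverse the second implication in \eqref{eq:chain}.

\begin{theorem}\label{thm:cmd}
Let $\X$ be an admissible space. A generic $U\in\X$ has the following properties.
\begin{enumerate}
\item[(a)] For every $y\in\Sigma$, indistinguishable measures in $\G_y(U)$ are equal.
\item[(b)] For every $\mu\in\G(U)$, the good configurations are exactly the Tjur points. In particular, $\nu$ is Gibbs if and only if $\mu$ has a continuous disintegration.
\end{enumerate}
\end{theorem}

\subsection{Markers}
All our perturbations are switched on by special observed words, which we call markers.

\begin{lemma}\label{lem:markers}
Fix an integer $k\ge2$, a number $C>0$ and a word $u$. There is $c>0$ such that the following holds for all large $\ell$, with $L=k\ell$. For every index set $\Xi$ with $|\Xi|\le\exp(C\ell^{d-1})$ there are words $v_\xi\in\B^{\La_L}$, $\xi\in\Xi$, such that:
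\begin{enumerate}
\item[(a)] if $i,i'\in\La_{L-\ell}$ and $(\xi,i)\ne(\xi',i')$, then $v_\xi(i+s)\ne v_{\xi'}(i'+s)$ for at least a quarter of all $s\in\La_\ell$;
\item[(b)] every $v_\xi$ contains at least $c\ell^d$ disjoint translates of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all letters independently and uniformly. For fixed $(\xi,i)\ne(\xi',i')$, the pairs of positions compared in (a) are the edges of a disjoint union of paths. The events of agreement are therefore independent, each of probability at most $1/2$. By Hoeffding's inequality, (a) fails for this pair with probability at most $e^{-|\La_\ell|/8}$. The box $\La_L$ contains of order $\ell^d$ disjoint translates of the shape of $u$. So for small $c$, the same inequality shows that (b) fails for a given $\xi$ with probability exponentially small in $\ell^d$. A union bound finishes the proof.
\end{proof}

We say that $v_\xi$ \emph{occurs in $y$ at $i$ with at most $e$ errors} if $d_H((T^iy)_{\La_L},v_\xi)\le e$. Two translates of $\La_L$ whose centres are at distance at most $2L-2\ell$ share a translate of $\La_\ell$. So (a) implies the following rule, for occurrences with fewer than $|\La_\ell|/8$ errors:
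\begin{equation}\label{eq:overlap}
\text{if $v_\xi$ occurs at $i$, $v_{\xi'}$ occurs at $i'$, and $|i-i'|\le2L-2\ell$, then $(\xi,i)=(\xi',i')$.}
\end{equation}
We say that a function $g$ on $\Omega$ \emph{requires} the word $u$ if $g(x)=0$ whenever no translate of $u$ occurs in $\pi x$. This notion is needed only for Theorem \ref{thm:every}.

\subsection{Hidden phases can be told apart}
The next perturbation assigns a marker to each hidden boundary condition of a large box, and rewards the marker slightly when that boundary condition is present.

\begin{proposition}\label{prop:visible}
Let $U^0$ have finite range, let $\Delta$ be finite and let $u$ be a word. There are a local function $g$ which requires $u$, and a constant $C$, such that the following holds for all small $t>0$. If $y\in\Sigma$ and $\rho,\rho'\in\G_y(U^0+tU_g)$ are indistinguishable, then
\[
|\rho([a])-\rho'([a])|\le Ct\qquad\text{for all }a\in\A^\Delta .
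\]
\end{proposition}

\begin{proof}
Let $U^0=U_{f_0}$ have range $R$. Put $k=6d\cdot12^d$, $L=k\ell$ and $D=\La_{L+R}\setminus\La_L$. Since $|D|=O(\ell^{d-1})$, Lemma \ref{lem:markers} gives markers $v_\xi$ indexed by $\xi\in\A^D$, for some $\ell\ge R$ with $\Delta\subset\La_{L/2}$. Define
\[
g(x)=\one\{\pi x_{\La_L}=v_{x_D}\}.
\]
This function requires $u$ by Lemma \ref{lem:markers}(b). Fix $y,\rho,\rho'$ as in the statement.

\emph{Step 1: placing the box.} Let $P$ be the set of sites $i$ such that $T^iy$ agrees on $\La_{L/2}$ with some marker. By Lemma \ref{lem:markers}(a), distinct points of $P$ are more than $L/2$ apart. Hence $|P\cap\La_{3L}|\le12^d$. Call $j\in\La_{L/2}$ excluded if $2L-2\ell<|i-j|\le2L+\ell$ for some $i\in P$. Such an $i$ lies in $\La_{3L}$ and excludes at most $6d\ell(L+1)^{d-1}$ sites. So at most $L(L+1)^{d-1}<|\La_{L/2}|$ sites are excluded. Choose a site $j$ that is not excluded, and translate $y,\rho,\rho'$ and $\Delta$ so that $j=0$. Now $\Delta\subset\La:=\La_L$.

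We claim that no marker occurs without errors in $v_\xi y_{\La^c}$ at a site $i$ with $0<|i|\le2L+R$. For $|i|\le2L-2\ell$ this follows from \eqref{eq:overlap}. For larger $|i|$ the cube $i+\La_{L/2}$ misses $\La$. An occurrence would then give $i\in P$, contrary to the choice of $j$.

\emph{Step 2: recovering the boundary spins.} Let $E$ be the sum of those translates of $f_0$ that depend on a site of $\La$, and let $G=\sum_{|i|\le2L+R}g\circ T^i$. For $w\in\B^\La$ put
\[
Y_t(w,x)=\sum_{a\in\pi^{-1}w}e^{(E+tG)(ax_{\La^c})}.
\]
Then $Y_0(w,x)$ depends on $x$ only through $x_D$. By Step 1, for $x\in\Omega_y$,
\[
r_{v_\xi}(x)=\frac{M_t(\xi,x_D)}{Y_t(y_\La,x)},\qquad\text{where}\quad M_t(\xi,\zeta)=Y_0(v_\xi,\zeta)\,e^{t\one\{\xi=\zeta\}} .
\]
The square matrix $M_t$ does not depend on $y$. Its determinant is a polynomial in $e^t$ with leading coefficient $\prod_\xi Y_0(v_\xi,\xi)>0$. So $M_t$ is invertible for all small $t>0$. Therefore every function of the form $\psi(x_D)/Y_t(y_\La,x)$ is a linear combination of the $r_{v_\xi}$ on $\Omega_y$, and has the same integral under $\rho$ and $\rho'$.

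Let $f$ be the indicator of a cylinder on $\Delta$. The function
\[
h(x)=\frac1{Y_t(y_\La,x)}\sum_{a\in\pi^{-1}y_\La}f(a)\,e^{E(ax_{\La^c})}
\]
has this form, so $\rho(h)=\rho'(h)$. Since $0\le G\le|\La_{3L}|$, the kernel of $U^0+tU_g$ satisfies $h\le K_\La f\le e^{t|\La_{3L}|}h$ on $\Omega_y$. Hence $0\le K_\La f-h\le t|\La_{3L}|$. Integrating, we get $|\rho(f)-\rho'(f)|\le t|\La_{3L}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cmd}]
For a cylinder $[a]\subset\Omega$ and a rational $\delta>0$, let $N(a,\delta)$ be the set of $U\in\X$ for which some $\G_y(U)$ contains indistinguishable measures with $|\rho([a])-\rho'([a])|\ge\delta$. This set is closed, by compactness, \eqref{eq:closed} and the joint continuity of $r_v$. Every nonempty open subset of $\X$ contains a finite range cocycle $U^0$, and hence also $U^0+tU_g$ for small $t$. By Proposition \ref{prop:visible} it is not contained in $N(a,\delta)$. So these countably many sets are nowhere dense, and (a) holds outside their union. Part (b) follows from (a) and Lemma \ref{lem:basic}.
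\end{proof}

\section{Thermodynamic formalism on the fibres}\label{sec:fibres}

We now turn to the first implication in \eqref{eq:chain}, and to the main result.

\begin{theorem}\label{thm:main}
Let $d\ge1$. For a generic $U\in\Sp$, every $\mu\in\G(U)$ and every $y\in\Sigma$, the set $\G_y(U)$ is the closed convex hull of $\M_y$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $y$ is a good configuration for $\nu=\mu\circ\pi^{-1}$;
\item[(ii)] $y$ is a Tjur point;
\item[(iii)] there is no hidden phase transition at $y$.
\end{enumerate}
In particular, $\nu$ is Gibbs if and only if there are no hidden phase transitions.
\end{theorem}

\subsection{Selecting a phase in finite volume}
The phases on a fibre need not be periodic, and they may differ only on a thin set. So one cannot rely on an external field that gains a volume term against a surface term. We penalize the transportation distance to the desired phase instead. The duality between transportation, entropy and Lipschitz functions is the one used by Bobkov and G\"otze \cite{BG}. A related link between concentration and uniqueness of translation invariant states is proved in \cite{CMRU}. We write $K^0_\La$ for the kernels of $U^0$.

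\begin{lemma}\label{lem:select}
Let $U^0$ have finite range, let $\rho\in\G_y(U^0)$, let $f$ be local with $\rho(f)>0$, and let $\eps>0$. For all large $N$ there is an $\eps$-Lipschitz function $F:\A^{\La_N}\to[0,\eps|\La_N|]$ such that
\[
K^0_{\La_N}(fe^F)(x)>0\qquad\text{for all }x\in\pi^{-1}[y_{\La_N}].
\]
\end{lemma}

\begin{proof}
Let $R$ be the range of $U^0$, and let $f$ depend on $\La_{n_0}$. Put $E_N=\pi^{-1}(y_{\La_N})\subset\A^{\La_N}$. As $x$ varies in $\pi^{-1}[y_{\La_N}]$, the kernel $K^0_{\La_N}$ gives finitely many probability vectors on $E_N$. Let $\mathcal Q$ be their convex hull. It contains the marginal $\rho_N$ of $\rho$. Every $q\in\mathcal Q$ has two properties, since both are preserved by mixing.
\begin{itemize}
\item The function $\log q$ is $\|U^0\|$-Lipschitz. The same then holds for the marginals of $q$.
\item For $n\le N-R$, the conditional law on $\La_n$ given the other spins is $K^0_{\La_n}$. It depends only on the spins in $\La_{n+R}\setminus\La_n$.
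\end{itemize}

\emph{Step 1: a variational problem.} Fix $q\in\mathcal Q$. Let $H(\,\cdot\,|\,\cdot\,)$ be relative entropy, and let $\mathsf W$ be the transportation distance for the cost $d_H$. By Kantorovich duality, for a probability vector $\eta$ on $E_N$,
\[
\Theta(\eta):=H(\eta|q)+\eps\,\mathsf W(\eta,\rho_N)=\max_F\bigl\{H(\eta|q)-\eta(F)+\rho_N(F)\bigr\}.
\]
Here $F$ ranges over the $\eps$-Lipschitz functions on $E_N$ that vanish at a fixed point. The expression in braces is continuous, convex in $\eta$ and affine in $F$, on compact convex sets. So it has a saddle point $(\eta,F)$. This $\eta$ minimizes $\Theta$, and $\eta=e^Fq/q(e^F)$.

\emph{Step 2: the minimizer is close to $\rho$ near the origin.} Let $(X,X')$ be an optimal coupling of $\eta$ and $\rho_N$, and put $D_n=\sum_{i\in\La_n}\PP(X_i\ne X'_i)$. For $n\le N-R$ write
\[
I=\La_n,\qquad S=\La_{n+R}\setminus\La_n,\qquad O=\La_N\setminus\La_{n+R}.
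\]
Given $(X,X')$, draw $X''_I$ from $K^0_I$ with boundary condition $X'_S$. Let $\tilde\eta$ be the law of $X''_IX'_SX_O$. Since $X''_IX'_SX'_O$ has law $\rho_N$,
\begin{equation}\label{eq:gain}
\mathsf W(\tilde\eta,\rho_N)\le\mathsf W(\eta,\rho_N)-D_{n+R}.
\end{equation}
The measures $\tilde\eta$ and $q$ have the same conditional law on $I$. So $H(\tilde\eta|q)$ equals the relative entropy of the marginals on $S\cup O$, while $H(\eta|q)$ is at least the relative entropy of the corresponding marginals. With $\mathsf h$ denoting Shannon entropy, this gives
\begin{align*}
H(\tilde\eta|q)-H(\eta|q)&\le\mathsf h(X_S,X_O)-\mathsf h(X'_S,X_O)+\|U^0\|(D_{n+R}-D_n)\\
&\le\sum_{i\in S}\mathsf h(X_i|X'_i)+\|U^0\|(D_{n+R}-D_n).
\end{align*}
Compare the conditional law of $X_i$ with the law on $\A$ proportional to $\exp(-\sqrt N\,\one\{a\ne X'_i\})$. Since relative entropy is nonnegative,
\[
\mathsf h(X_i|X'_i)\le\sqrt N\,\PP(X_i\ne X'_i)+|\A|e^{-\sqrt N}.
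\]
Put $c_N=\|U^0\|+\sqrt N$ and $\delta_N=|\A||\La_N|e^{-\sqrt N}$, and take $N$ so large that $c_N>\eps$. The inequality $\Theta(\tilde\eta)\ge\Theta(\eta)$ and \eqref{eq:gain} now yield $\eps D_{n+R}\le c_N(D_{n+R}-D_n)+\delta_N$, that is,
\[
D_n\le(1-\eps/c_N)D_{n+R}+\delta_N/c_N .
\]
Iterating from $n=n_0$, we obtain
\[
D_{n_0}\le|\La_N|\exp\Bigl(-\frac{\eps}{c_N}\Bigl\lfloor\frac{N-n_0}{R}\Bigr\rfloor\Bigr)+\frac{\delta_N}{\eps}.
\]
The right side does not depend on $q$ and tends to $0$ as $N\to\infty$. So for large $N$ we have $\eta(f)\ge\rho(f)-2\|f\|_\infty D_{n_0}>0$, and therefore $q(fe^F)>0$.

\emph{Step 3: one function for all boundary conditions.} Let $\mathcal C$ be the set of probability vectors $G$ on $E_N$ such that $G(a)\le e^\eps G(a')$ whenever $d_H(a,a')=1$. These are exactly the normalized functions $e^F$ with $F$ being $\eps$-Lipschitz, and they form a compact convex set. By von Neumann's minimax theorem and Step 2,
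\[
\max_{G\in\mathcal C}\min_{q\in\mathcal Q}q(fG)=\min_{q\in\mathcal Q}\max_{G\in\mathcal C}q(fG)>0 .
\]
Take a maximizing $G$ and put $F=\log G-\min\log G$. Extend $F$ to $\A^{\La_N}$ by composing with retractions $\A\to\pi^{-1}(y_i)$, $i\in\La_N$.
\end{proof}

\subsection{Selecting a phase by distant observed spins}
We now let a large surrounding marker switch $F$ on. The switch has to be gradual, so that no single spin has much influence. Random words and cutoffs in the Hamming distance were used to build cocycles of small norm in \cite{BGMMT}.

\begin{proposition}\label{prop:select}
Let $U^0,y,\rho,f,\eps$ be as in Lemma \ref{lem:select}, and let $u$ be a word. For all large $N$ there are a word $w$ extending $y_{\La_N}$ and a local function $g$ which requires $u$, such that $\|U_g\|\le2^{d+2}\eps$ and the kernel of $U^0+U_g$ satisfies $K_{\La_N}f>0$ on $\pi^{-1}[w]$.
\end{proposition}

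\begin{proof}
Take $F$ from Lemma \ref{lem:select} and put $M=|\La_N|$. Apply Lemma \ref{lem:markers} with $k=2$ to get a single marker $v$, where $\ell\ge N$, $|\La_\ell|>16M$ and $c\ell^d>2M$. Put $w=y_{\La_N}v_{\La_L\setminus\La_N}$ and
\[
\chi(x)=\bigl(1-d_H(\pi x_{\La_L},w)/M\bigr)^+,\qquad g(x)=\chi(x)F(x_{\La_N}).
\]
Since $0\le F\le\eps M$, the function $g$ is $2\eps$-Lipschitz.

If $\chi(T^ix)>0$, then $v$ occurs in $\pi x$ at $i$ with at most $2M$ errors. At least one translate of $u$ is then intact, so $g$ requires $u$. By \eqref{eq:overlap}, such sites $i$ are more than $L$ apart, so at most $2^d$ of them lie in $\La_L$. If $x$ and $x'$ differ only at the origin, the sum defining $U_g(x,x')$ therefore has at most $2^{d+1}$ nonzero terms. This gives $\|U_g\|\le2^{d+2}\eps$.

Now let $x,x'\in\pi^{-1}[w]$ agree outside $\La_N$. They have the same image, so $\chi(T^ix)=\chi(T^ix')$ for all $i$. The values of $F\circ T^i$ at $x$ and $x'$ can differ only if $|i|\le2N\le L$. Among these sites, $\chi(T^ix)$ equals $1$ for $i=0$ and vanishes otherwise. Thus $U_g(x,x')=F(x')-F(x)$, and on $\pi^{-1}[w]$
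\[
K_{\La_N}f=\frac{K^0_{\La_N}(fe^F)}{K^0_{\La_N}(e^F)}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a word $v$ and a local function $f$ with rational values, define
\begin{align*}
\mathcal E(v,f)&=\{U:\ \rho(f)\ge1\text{ for some }y\in[v]\text{ and some }\rho\in\G_y(U)\},\\
\mathcal O(v,f)&=\{U:\ K_\La f>0\text{ on }\pi^{-1}[w]\text{ for some finite }\La\text{ and some word }w\text{ extending }v\}.
\end{align*}
The first set is closed by \eqref{eq:closed}, and the second is open by compactness of $\pi^{-1}[w]$. By Proposition \ref{prop:select}, every finite range element of $\mathcal E(v,f)$ is in the closure of $\mathcal O(v,f)$. Since finite range cocycles are dense, the closed set $\mathcal E(v,f)\setminus\mathcal O(v,f)$ has empty interior. Let $U$ lie outside these countably many sets and satisfy Theorem \ref{thm:cmd}. This is a generic condition.

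Let $\mu\in\G(U)$ and $y\in\Sigma$. Suppose that some $\rho\in\G_y(U)$ is not in the closed convex hull of $\M_y$. By the Hahn--Banach theorem and uniform approximation, there is a local $f$ with rational values such that $\rho(f)\ge1$ and $\rho'(f)\le-1$ for all $\rho'\in\M_y$. For every $n$ we have $U\in\mathcal E(y_{\La_n},f)$, and hence $U\in\mathcal O(y_{\La_n},f)$. Since $\mu(f|w)=\mu(K_\La f|w)$, there are words $w_n$ tending to $y$ with $\mu(f|w_n)>0$. A limit point $\rho'\in\M_y$ of the measures $\mu(\,\cdot\,|w_n)$ has $\rho'(f)\ge0$, a contradiction.

So $\G_y(U)$ is the closed convex hull of $\M_y$, and (ii) is equivalent to (iii). The equivalence of (i) and (ii) is Theorem \ref{thm:cmd}.
\end{proof}

The same argument gives a criterion for each individual finite range model. For a word $u$, let $\Sp_u$ be the closure in $\Sp$ of the linear space $\{U_g:g\text{ is local and requires }u\}$.

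\begin{theorem}\label{thm:every}
Let $U^0$ have finite range, and suppose that no translate of $u$ occurs in $y$. Then $\G_y(U)=\G_y(U^0)$ for all $U\in U^0+\Sp_u$. If $|\G_y(U^0)|=1$, then $y$ is good for every such $U$ and every $\mu\in\G(U)$. Otherwise $y$ is bad for generic $U\in U^0+\Sp_u$ and every $\mu\in\G(U)$.
\end{theorem}

\begin{proof}
Elements of $\Sp_u$ vanish on pairs of configurations in $\Omega_y$. This gives the first assertion, and the second follows from \eqref{eq:chain}. The space $U^0+\Sp_u$ is complete, and its finite range elements are dense in it. The perturbations in Propositions \ref{prop:visible} and \ref{prop:select} can be taken in $\Sp_u$. Nothing else about the ambient space was used in proving Theorems \ref{thm:cmd} and \ref{thm:main}. So both hold for generic $U\in U^0+\Sp_u$, which gives the last assertion.
\end{proof}

\subsection{Rapidly decaying interactions}
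The perturbation in Proposition \ref{prop:select} need not be small in the norms \eqref{eq:weights}. For these spaces we use a different argument, which applies to phases that differ on a positive fraction of the lattice.

\begin{definition}
A hidden phase transition at $y$ has \emph{positive density} if there are $\rho,\rho'\in\G_y(U)$ and a local function $f$ with
\begin{equation}\label{eq:macro}
\limsup_{n\to\infty}\frac1{|\La_n|}\sum_{i\in\La_n}\bigl|\rho(f\circ T^i)-\rho'(f\circ T^i)\bigr|>0 .
\end{equation}
\end{definition}

This includes the classical situation of two distinct periodic phases over a periodic configuration.

\begin{theorem}\label{thm:macro}
Let $\X$ be an admissible space. For a generic $U\in\X$ and every translation invariant $\mu\in\G(U)$, the following holds. If there is a hidden phase transition of positive density at $y$, then some limit point of the measures $|\La_n|^{-1}\sum_{i\in\La_n}\delta_{T^iy}$ gives positive mass to the set of bad configurations. In particular $\nu$ is not Gibbs, and if $y$ has a finite orbit, then $y$ itself is bad.
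\end{theorem}

\begin{proof}
Let $f$ and $\varphi$ be local functions with rational values, on $\Omega$ and on $\Sigma$ respectively. Let $\mathcal C(f,\varphi)$ be the set of $U\in\X$ such that for every $y$ there is $\rho\in\G_y(U)$ with
\begin{equation}\label{eq:major}
\rho(f\circ T^i)\le\varphi(T^iy)\qquad\text{for all }i\in\Z^d .
\end{equation}
This set is closed by \eqref{eq:closed}, so its boundary in $\X$ is nowhere dense. Let $U$ lie on none of these boundaries and satisfy Theorem \ref{thm:cmd}.

For continuous $f$ put $\bar f_k(y)=\sup\{\mu(f|w):w\text{ extends }y_{\La_k}\}$. These local functions decrease with $k$. At a good configuration, which is a Tjur point, their limit is $\mu_y(f)$.

Let $m$ be a translation invariant probability measure on $\Omega$ which is invariant under all $K_\La$, and suppose that $\lambda=m\circ\pi^{-1}$ is carried by the good configurations. In the first two steps we show that
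\begin{equation}\label{eq:goal}
K_{\La_k}f(x)\to\mu_{\pi x}(f)\qquad\text{for $m$-a.e.\ $x$ and all continuous $f$.}
\end{equation}

\emph{Step 1: $m=\int\mu_y\,\lambda(dy)$.} This is a relative form of the convexity argument for generic uniqueness of equilibrium states \cite{Is79}. Take $f$ and $\varphi$ as above with $\varphi\ge\bar f_k$. Since $\mu$ is translation invariant, every $\rho\in\M_y$ satisfies \eqref{eq:major}. So $U$ lies in $\mathcal C(f,\varphi)$, hence in its interior, and $U+tU_f\in\mathcal C(f,\varphi)$ for some $t>0$.

Fix $x\in\Omega$, put $y=\pi x$, and take $\rho\in\G_y(U+tU_f)$ satisfying \eqref{eq:major}. Let $q'$ be its marginal on $\La_n$, and let $q$ be the law on $\La_n$ given by the kernel $K_{\La_n}$ of $U$ at $x$. Write $S_nf=\sum_{i\in\La_n}f\circ T^i$. By \eqref{eq:bn} and the locality of $f$,
\[
\log\frac{q'(a)}{q(a)}=t\,S_nf(ax_{\La_n^c})+\mathrm{const}+o(|\La_n|),
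\]
where the constant does not depend on $a\in\pi^{-1}y_{\La_n}$ and the error is uniform. Since $\sum_a(q'(a)-q(a))\log(q'(a)/q(a))\ge0$, we get, uniformly in $x$,
\[
K_{\La_n}S_nf(x)\le\rho(S_nf)+o(|\La_n|)\le S_n\varphi(y)+o(|\La_n|).
\]
Integrating against $m$ and dividing by $|\La_n|$ gives $m(f)\le\lambda(\varphi)$. Let $\varphi\downarrow\bar f_k$ and $k\to\infty$, and then replace $f$ by $-f$. This gives $m(f)=\int\mu_y(f)\,\lambda(dy)$.

\emph{Step 2: proof of \eqref{eq:goal}.} By backward martingale convergence, for $m$-a.e.\ $x$ the kernels $K_{\La_k}$ at $x$ converge weakly to a measure $\rho_x\in\G_{\pi x}(U)$, and $m=\int\rho_x\,m(dx)$. Fix $v\in\B^\Delta$ and put $r=r_v$. Define the uniformly bounded functions
\[
\psi_k=\log K_{\La_k}r,\qquad\psi=\limsup_k\psi_k,\qquad\alpha_\ell=\log\bar r_\ell\circ\pi,\qquad\alpha=\lim_\ell\alpha_\ell .
\]
Then $\psi(x)=\log\rho_x(r)$ and $\alpha(x)=\log\mu_{\pi x}(r)$ almost everywhere. We show that $E=\{\psi>\alpha\}$ is $m$-null. Note that $E$ and all its translates belong to every $\F_\La$.

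Take $k<\ell$ with $\Delta\subset\La_k$, and let $\Gamma_n=\{i\in3\ell\Z^d:i+\La_\ell\subset\La_n\}$. For $I\subset\Gamma_n$, let $v_I$ be the word which has a copy of $v$ on $i+\Delta$ for each $i\in I$. We claim that for all $x$,
\begin{equation}\label{eq:two}
\sum_{i\in I}\bigl[K_{\La_n}(\psi_k\circ T^i)(x)-2|\La_k|\omega(\ell)\bigr]\le\log K_{\La_n}r_{v_I}(x)\le b_n+\sum_{i\in I}\alpha_\ell(T^ix).
\end{equation}
For the lower bound put $V=I+\La_k$. The boxes $i+\La_k$ are more than $\ell$ apart. So $Z_V(\,\cdot\,|x)$ equals the product of the $Z_{i+\La_k}(\,\cdot\,|x)$ up to a factor $\exp(\pm|V|\omega(\ell))$. By \eqref{eq:ratio},
\[
\log K_Vr_{v_I}\ge\sum_{i\in I}\psi_k\circ T^i-2|V|\omega(\ell).
\]
Now use $K_{\La_n}=K_{\La_n}K_V$ and Jensen's inequality.

For the upper bound, let $w=\pi x_{\La_n}$, and let $w'$ be $w$ overwritten by $v_I$. By \eqref{eq:ratio} and \eqref{eq:bn}, $K_{\La_n}r_{v_I}(x)\le e^{b_n}\nu(w')/\nu(w)$. Pass from $w$ to $w'$ one copy at a time. Just before the copy at $i$ is written, the current word agrees with $w$ on $i+\La_\ell$. By \eqref{eq:ratio}, this step multiplies its probability by at most $\bar r_\ell(T^i\pi x)$. This proves \eqref{eq:two}.

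Apply \eqref{eq:two} at each $x$ with $I=\{i\in\Gamma_n:T^ix\in E\}$, and integrate against $m$. Since $T^{-i}E\in\F_{\La_n}$, we obtain
\[
|\Gamma_n|\int_E\bigl(\psi_k-\alpha_\ell-2|\La_k|\omega(\ell)\bigr)\,dm\le b_n .
\]
Divide by $|\Gamma_n|$ and let $n\to\infty$, then $\ell\to\infty$, then $k\to\infty$. The result is $\int_E(\psi-\alpha)\,dm\le0$, so $m(E)=0$.

Thus $\rho_x(r_v)\le\mu_{\pi x}(r_v)$ almost everywhere. By Step 1 both sides have integral $m(r_v)$, so they are equal almost everywhere. There are countably many words $v$, and hence $\rho_x$ and $\mu_{\pi x}$ are indistinguishable for $m$-a.e.\ $x$. By Theorem \ref{thm:cmd}(a) they are equal, which is \eqref{eq:goal}.

\emph{Step 3: conclusion.} Let $y,\rho,\rho',f$ satisfy \eqref{eq:macro}, with upper limit $\delta>0$. Pass to a subsequence along which this limit is attained and the averages over $\La_n$ of the translates of $\rho$ and $\rho'$ converge, to $m$ and $m'$ say. These measures are translation invariant and invariant under all $K_\La$. Their common image $\lambda$ is a limit point of the empirical measures of $y$. For each $k$, the function $e_k=|K_{\La_k}f-\bar f_k\circ\pi|$ is continuous, and
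\[
|\rho(f\circ T^i)-\bar f_k(T^iy)|\le\rho(e_k\circ T^i).
\]
The same holds for $\rho'$, so $\delta\le m(e_k)+m'(e_k)$. If $\lambda$ were carried by the good configurations, the right side would tend to $0$ by \eqref{eq:goal}. Hence $\lambda$ gives positive mass to the bad ones. The assertion on finite orbits follows because the bad set is translation invariant.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Hidden phase transitions with a regular factor}\label{sec:exceptional}
Genericity cannot be dropped from Theorems \ref{thm:main} and \ref{thm:macro}. The following model is a variant of those in \cite{EFHR}, and the facts about the Ising model that we use can be found in \cite{FV}. Let $d\ge2$, let $x_i=(\sigma_i,y_i)\in\{\pm1\}\times\{0,1\}$, and let $\pi$ be the second coordinate. Take $U=U_f$ with
\[
f(x)=\beta\sum_{k=1}^d\sigma_0\sigma_{e_k}+\kappa\,y_0\sigma_0,\qquad\beta>\beta_c,\quad\kappa\ge0 .
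\]
The system over $y\equiv0$ is the Ising model in zero field, so it has a hidden phase transition of positive density.

If $\kappa=0$, its phases are indistinguishable and $\nu$ is a product measure.

If $\kappa>0$, the plus and minus phases can be told apart, because $\rho(r_v)=\rho(e^{\kappa\sigma_0})$ when $v$ is the letter $1$ at the origin. However, the minus phase cannot be selected. Given $w\in\B^V$, the spins $\sigma$ form an Ising model with field $\kappa w$ on $V$ and $\kappa/2$ elsewhere. This model has a unique Gibbs measure, which is therefore its plus state. Suppose that $w$ extends $y_{\La_n}$. By the FKG inequality, this measure lies stochastically between two measures with field $\kappa y$ on $\La_n$: the infinite volume plus state with zero field outside $\La_n$, and the state in $\La_n$ with plus boundary condition. By the GHS inequality, the difference of their magnetizations at any site is largest for $y\equiv0$, where it tends to $0$ as $n\to\infty$. Hence every $y$ is a Tjur point, and $\nu$ is Gibbs.

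\subsection{An open and dense set of non-regular factors}
It remains to see how often hidden phase transitions occur. The known examples are stable under rapidly decaying perturbations at best. A perturbation that is small in $\Sp$ may instead favour one phase, or a mosaic of phases, on every scale.

\begin{theorem}\label{thm:dense}
If $d\ge3$, there is an open and dense set of $U\in\Sp$ such that $\mu\circ\pi^{-1}$ is non-Gibbs for every $\mu\in\G(U)$. If $d=1$, a generic $U\in\Sp$ has no hidden phase transitions, so $\mu\circ\pi^{-1}$ is Gibbs.
\end{theorem}

For $d\ge3$ the idea is to disguise the two phases of a ferromagnet by a random gauge transformation. Every small perturbation then acts like a weak random field, and we can use the Peierls argument of Ding and Zhuang \cite{DZ} for the random field Ising model.

Let $\mathcal V$ be the family of finite connected sets $V\ni0$ with connected complement, and let $\partial V$ be the edge boundary. The number of $V\in\mathcal V$ with $|\partial V|=m$ is at most $e^{C_0m}$, where $C_0=C_0(d)$. We need the following estimate of Fisher, Fr\"ohlich and Spencer \cite{FFS}; for this formulation and general $d\ge3$, see \cite[Section 3.2]{DZ} and \cite[pp.~116--118]{Bo}.

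\begin{lemma}[\cite{FFS}]\label{lem:ffs}
For $d\ge3$ there is $C_1=C_1(d)$ with the following property. Let $D_V$ be random variables indexed by the finite subsets of $\Z^d$, with $D_\varnothing=0$ and
\[
\PP(|D_V-D_{V'}|\ge s)\le2\exp\Bigl(-\frac{s^2}{2|V\triangle V'|}\Bigr)\qquad(V\ne V',\ s>0).
\]
Then with probability greater than $1/2$ we have $|D_V|\le C_1|\partial V|$ for all $V\in\mathcal V$.
\end{lemma}

Let $\Xi=\{\pm1\}^d\times\{-1,0,1\}$. We read $\xi_j\in\Xi$ as $d$ couplings $J_{j,j+e_k}$ and a field $h_j$. For $\xi\in\Xi^{\La_n}$ and $\sigma\in[-1,1]^{\La_n}$ put
\[
\mathcal H(\sigma,\xi)=\sum_{\{i,j\}}J_{ij}\sigma_i\sigma_j+\sum_{j\in\La_n}h_j\sigma_j,
\]
where the first sum is over nearest neighbour pairs inside $\La_n$.

\begin{lemma}\label{lem:gauge}
For $d\ge3$ there is $\theta=\theta(d)>0$ with the following property. Let $\beta\ge1/\theta$ and $n\ge1$. Let $W$ be a positive function on $(\{\pm1\}\times\Xi)^{\La_n}$ such that $\log W-\beta\mathcal H$ is $\theta\beta$-Lipschitz, and put $W(\xi)=\sum_\sigma W(\sigma,\xi)$. Then there are $\xi^+,\xi^-\in\Xi^{\La_n}$ which agree on $\La_{n-1}$, and $\zeta\in\Xi$, such that
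\[
\frac{W(\hat\xi^+)}{W(\xi^+)}\ge2\,\frac{W(\hat\xi^-)}{W(\xi^-)},
\]
where $\hat\xi^\pm$ is $\xi^\pm$ with $\zeta$ written at the origin.
\end{lemma}

\begin{proof}
Put $S=\La_n\setminus\La_{n-1}$. For $\tau\in\{\pm1\}^{\Z^d}$ define $\xi^\pm(\tau)$ by $J_{ij}=\tau_i\tau_j$, with $h_j=\pm\tau_j$ on $S$ and $h_j=0$ on $\La_{n-1}$. In the variables $\eta_j=\pm\sigma_j\tau_j$,
\[
\mathcal H(\sigma,\xi^\pm(\tau))=\sum_{\{i,j\}}\eta_i\eta_j+\sum_{j\in S}\eta_j .
\]
Flipping $\tau_j$, together with $\sigma_j$ if $j\in\La_n$, preserves $\mathcal H$ and changes $(\sigma,\xi)$ at no more than $d+1$ sites. Hence
\[
L^\pm(\tau)=\frac{\log W(\xi^\pm(\tau))}{(d+1)\theta\beta}
\]
is $1$-Lipschitz in $\tau$.

Let the $\tau_j$ be independent symmetric signs, let $\tau^V$ be $\tau$ flipped on $V$, and put $D^\pm_V=L^\pm(\tau^V)-L^\pm(\tau)$. The difference $D^\pm_V-D^\pm_{V'}$ changes sign when $\tau$ is flipped on $V\triangle V'$. So it has mean zero given the signs outside $V\triangle V'$. It is also $2$-Lipschitz, and McDiarmid's inequality gives the hypothesis of Lemma \ref{lem:ffs}. We can therefore fix $\tau$ with $|D^\pm_V|\le C_1|\partial V|$ for both signs and all $V\in\mathcal V$. Put $\xi^\pm=\xi^\pm(\tau)$.

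Fix a sign and suppose that $\eta_0=-1$. Let $V\in\mathcal V$ be the cluster of $\{j\in\La_n:\eta_j=-1\}$ containing the origin, with its holes filled in. Then $V\subset\La_n$ and $\eta=-1$ on $V\cap S$, and $\eta_i\eta_j=-1$ on each edge of $\partial V$ inside $\La_n$. Each site of $V\cap S$ lies on at least one and at most $d$ edges leaving $\La_n$. So if we keep $\sigma$ and replace $\tau$ by $\tau^V$, then $\mathcal H$ increases by at least $2|\partial V|/d$, while $\xi$ changes at no more than $2|\partial V|$ sites. Under the law $W(\,\cdot\,,\xi^\pm)/W(\xi^\pm)$, the probability that $\eta_0=-1$ is therefore at most
\[
\sum_{V\in\mathcal V}e^{-(2/d-2\theta)\beta|\partial V|}\frac{W(\xi^\pm(\tau^V))}{W(\xi^\pm(\tau))}
\le\sum_{m\ge2}e^{C_0m-(2/d-2\theta-C_1(d+1)\theta)\beta m}.
\]
Recall that $\theta\beta\ge1$. For small $\theta$, the last sum is at most $\sum_{m\ge2}e^{-\beta m/d}\le e^{-\beta/d}\le1/2$.

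Let $\zeta$ be $\xi^\pm_0$ with the field changed from $0$ to $\tau_0$. This adds $\pm\eta_0$ to $\mathcal H$, so
\[
\frac{W(\hat\xi^+)}{W(\xi^+)}\ge\frac12e^{(1-\theta)\beta},\qquad
\frac{W(\hat\xi^-)}{W(\xi^-)}\le e^{\theta\beta}\bigl(e^{-\beta}+e^{\beta-\beta/d}\bigr)\le2e^{(1+\theta-1/d)\beta}.
\]
The quotient is at least $\frac14e^{(1/d-2\theta)\beta}$, which exceeds $2$ for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $d=1$. For a cylinder $[a]$ and $\delta>0$, consider the set of $U$ for which some $\G_y(U)$ contains two measures that differ by at least $\delta$ on $[a]$. It is closed by \eqref{eq:closed}. It contains no finite range cocycle, by the classical one-dimensional uniqueness theorem (cf.\ \cite[Section 4]{BV}). So it is nowhere dense, and the assertion follows.

Now let $d\ge3$. Let $U^0$ have finite range $R$, and let $\eps>0$. We construct $g$ with $\|U_g\|=O(\eps)$ such that the conclusion holds in a neighbourhood of $U^0+U_g$. The perturbation reproduces the model of Lemma \ref{lem:gauge} on large blocks. Implied constants depend only on $U^0$, $\pi$ and $d$.

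Choose $b\in\B$ with at least two preimages, and let $a_*$ be one of them. Apply Lemma \ref{lem:markers} with $k=2$, with the one-letter word $b$ as $u$, and with the index set $\Xi\cup\{*\}$. Put $\lambda=L^{d-1/2}$ and $\beta=\eps\lambda$, where $L$ is large.

\emph{Step 1: a hidden block spin.} For $\xi\in\Xi$ define a probability vector $q_\xi$ on $\pi^{-1}v_\xi$ by
\[
q_\xi(a)=\exp\bigl(U^0(\mathbf o,a\mathbf o_{\La_L^c})-c_\xi\bigr),
\]
where $c_\xi$ is the normalizing constant. By Lemma \ref{lem:markers}(b), there is a set $P$ of order $L^d$ sites, at mutual distances greater than $R$, on which $v_\xi=b$. Under $q_\xi$, the spins in $P$ are independent given the others. Let $p_i(a)$ be the conditional probability that $a_i=a_*$. It is bounded away from $0$ and $1$, and depends only on the sites within distance $R$ of $i$. Put
\[
Q_\xi(a)=\sum_{i\in P}\bigl(\one\{a_i=a_*\}-p_i(a)\bigr),
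\]
and extend $Q_\xi$ to $\A^{\La_L}$ by sitewise retractions. This function is $O(1)$-Lipschitz.

Keep the law of the spins outside $P$, and shift every $p_i$ by $\pm2\lambda/|P|=O(L^{-1/2})$, rescaling the other conditional probabilities. The new law $q'$ has $H(q'|q_\xi)=O(L^{d-1})$. Under $q'$, the variable $\pm Q_\xi$ has mean $2\lambda$ and variance $O(L^d)=o(\lambda^2)$. The entropy inequality $q'(A)\log(1/q_\xi(A))\le H(q'|q_\xi)+\log2$ therefore gives
\begin{equation}\label{eq:moderate}
q_\xi(\pm Q_\xi\ge\lambda)\ge e^{-O(L^{d-1})}.
\end{equation}

\emph{Step 2: the perturbation.} For $\xi\in\Xi$ put $\chi_\xi(x)=(1-d_H(\pi x_{\La_L},v_\xi)/\lambda)^+$. Since $\lambda=o(|\La_\ell|)$, rule \eqref{eq:overlap} applies, and at most one of these functions is nonzero at any $x$. Define
\[
s=\sum_{\xi\in\Xi}\chi_\xi\max\{-1,\min\{1,Q_\xi/\lambda\}\},\qquad(J_1,\dots,J_d,h)=\sum_{\xi\in\Xi}\chi_\xi\,\xi,
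\]
and
\[
g=\beta\Bigl[\,s\sum_{k=1}^dJ_k\cdot\bigl(s\circ T^{(2L+1)e_k}\bigr)+hs+(2d+1)|s|\Bigr].
\]
The functions $s,J_k,h$ are bounded by $1$ and are $O(1/\lambda)$-Lipschitz. So $g$ is $O(\eps)$-Lipschitz. It depends on $\La_{3L+1}$, and by \eqref{eq:overlap} the sites $i$ with $g(T^ix)\ne0$ are more than $L$ apart. Hence $\|U_g\|=O(\eps)$.

\emph{Step 3: the effective model.} Let $\|U-U^0-U_g\|<1/L$ and $\mu\in\G(U)$. Tile $\Z^d$ by the blocks $B_j=(2L+1)j+\La_L$, and put $s_j=s\circ T^{(2L+1)j}$. For $\xi\in\Xi^{\La_n}$, let $w(\xi)$ be the word which carries $v_{\xi_j}$ on $B_j$ for $j\in\La_n$, and $v_*$ on $B_j$ for $j\in\La_{n+2}\setminus\La_n$. With the convention $\operatorname{sign}0=1$, define
\[
W(\sigma,\xi)=\exp\Bigl(-\sum_{j\in\La_n}c_{\xi_j}\Bigr)\,\mu\bigl(\pi x\in[w(\xi)],\ \operatorname{sign}s_j(x)=\sigma_j\text{ for all }j\in\La_n\bigr).
\]
We claim that $\log W-\beta\mathcal H$ is $O(L^{d-1})$-Lipschitz, uniformly in $n$.

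Consider the translates $g\circ T^i$ that depend on some block $B_j$ with $j\in\La_n$. Their centres $i$ lie in blocks indexed by $\La_{n+2}$. By \eqref{eq:overlap}, they vanish on $\pi^{-1}[w(\xi)]$ unless $i$ is the centre of a block indexed by $\La_n$. Their sum on this cylinder is thus
\begin{equation}\label{eq:energy}
\beta\Bigl[\mathcal H\bigl((s_j)_j,\xi\bigr)+(2d+1)\sum_{j\in\La_n}|s_j|\Bigr].
\end{equation}
For fixed signs, \eqref{eq:energy} is nondecreasing in each $|s_j|$.

Fix $j_0\in\La_n$. Let $I$ consist of $j_0$ and its nearest neighbours in $\La_n$, and put $B=\bigcup_{j\in I}B_j$. Condition on the spins outside $B$. Up to a constant and an error $O(L^{d-1})$, the logarithm of the weight of a configuration in $B$ is \eqref{eq:energy} plus the sum over $j\in I$ of $c_{\xi_j}+\log q_{\xi_j}$, evaluated on $B_j$. Indeed, $U^0$ couples different blocks only across their surfaces, and $U-U^0-U_g$ contributes at most $|B|/L$.

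Now sum over the configurations in $B$ with the prescribed images and signs. The logarithm of the sum equals, with the same constant and an error $O(L^{d-1})$, the number $\sum_{j\in I}c_{\xi_j}$ plus the value of \eqref{eq:energy} at $s_j=\sigma_j$, $j\in I$. The upper bound follows from the monotonicity of \eqref{eq:energy}, and the lower bound from \eqref{eq:moderate}. Since $I$ contains the neighbours of $j_0$, a change of $(\sigma_{j_0},\xi_{j_0})$ changes this value of \eqref{eq:energy} exactly as it changes $\beta\mathcal H(\sigma,\xi)$. Integrating over the spins outside $B$ proves the claim.

\emph{Step 4: a bad configuration.} Since $\beta=\eps L^{d-1/2}$, we can fix $L$, independently of $U$, $\mu$ and $n$, so that Lemma \ref{lem:gauge} applies. For each $n$ take $\xi^\pm$ and $\zeta$ from that lemma, and put $w_n^\pm=w(\xi^\pm)$. By \eqref{eq:ratio},
\[
\mu(r_{v_\zeta}|w_n^+)\ge2\,\mu(r_{v_\zeta}|w_n^-),
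\]
because the factors coming from the $c_\xi$ are the same on both sides. The two words agree on the blocks indexed by $\La_{n-1}$. Along a subsequence, $\zeta$ is constant and both words tend to the same $y$. The function $r_{v_\zeta}$ is bounded away from $0$, so $y$ is bad by Lemma \ref{lem:basic}.

Since finite range cocycles are dense and $\eps$ is arbitrary, the union of the balls used in Step 3 is open and dense.
\end{proof}

\section{Conclusions and final remarks}

For a generic specification, both sufficient conditions of the fibre approach are necessary, and the bad configurations are exactly those with a hidden phase transition. In particular, the bad set does not depend on the choice of the Gibbs measure $\mu$. By Theorem \ref{thm:dense} this set is generically empty for $d=1$ and nonempty for $d\ge3$, where the content of Theorem \ref{thm:main} lies in identifying it. We do not know whether it is generically empty for $d=2$, since Lemma \ref{lem:ffs} fails there.

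Theorem \ref{thm:dense} also shows that the topology of $\Sp$ is coarse: the Gibbs property is lost arbitrarily close to $U=0$. In the space \eqref{eq:weights} with $\varkappa(\La)=|\La|$, by contrast, Dobrushin's criterion \cite{Ge} excludes hidden phase transitions near $0$. This is the reason for proving Theorems \ref{thm:cmd} and \ref{thm:macro} in all admissible spaces. In those spaces our results leave open the hidden phase transitions of zero density, such as those carried by a single interface.

Finally, our perturbations have long range and use that every configuration is allowed. The results therefore say nothing about generic members of a fixed finite-dimensional family of interactions, or about Markov chains with forbidden transitions.

\end{document}
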